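\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\title{A short proof of the MISE bound for the\\ periodic scaled Korobov kernel method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the mean integrated squared error (MISE) bound of Ye, Tan, Wang and He for the periodic scaled Korobov kernel (PSKK) density estimator on $\R^d$. The projection error is bounded by applying the lattice rule to its square, and the statistical error by completing a square in each Fourier coefficient. No auxiliary approximation algorithm, optimal recovery theorem or scale of dual spaces is needed, and the required property of the lattice is proved directly. For the same estimator, lattice and parameters, and for densities of smoothness $\alpha$ with exponential decay, we obtain the rate $\mathcal{O}(M^{-1/(1+1/(2\alpha)+\epsilon/2)})$. This is the original bound without its logarithmic factor.
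\end{abstract}

\noindent\textbf{Key words.} density estimation, scaled Korobov space, rank-1 lattice, periodization

\smallskip
\noindent\textbf{MSC codes.} 62G07, 65D40

\section{Introduction}

Recovering a probability density from a sample is one of the basic tasks of nonparametric statistics. From independent observations $Y_1,\ldots,Y_M$ with density $f$ on $\R^d$ one builds an estimator $\bar f$, whose quality is commonly measured by the mean integrated squared error (MISE)
\[
\E\left[\int_{\R^d}|\bar f(\bx)-f(\bx)|^2\,d\bx\right].
\]
The classical rate $M^{-4/(d+4)}$ of kernel density estimation \cite{WJ} is slow when $d$ is large. Better rates are possible when $f$ has mixed smoothness.

One way to reach them is regularized least squares, which Hegland, Hooker and Roberts \cite{HHR} used with finite elements. Kazashi and Nobile \cite{KN} replaced the finite elements by translates of a reproducing kernel. With the Korobov kernel and lattice points they obtained rates arbitrarily close to $M^{-2\alpha/(2\alpha+1)}$ for periodic densities of mixed smoothness $\alpha$. Ye, Tan, Wang and He \cite{YTWH} carried this over to $\R^d$. Their periodic scaled Korobov kernel (PSKK) method wraps the sample into a slowly growing box and works there in the scaled Korobov space of Nuyens and Suzuki \cite{NS}. Their main theorem bounds the MISE by a multiple of
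\begin{equation}\label{eq:old}
|\log M|^{2(\alpha+1)d/q}\,M^{-1/(1+1/(2\alpha)+\epsilon/2)},
\end{equation}
where $q\ge1$ describes the decay of $f$ and $\epsilon\in(0,2-1/\alpha)$.

The proof in \cite{YTWH} builds on four earlier results. The first is the MISE bound \cite[Theorem 3.6]{KN}, which treats bias and variance separately and uses a scale of Hilbert spaces and their duals. The second is the optimality of kernel interpolation among all algorithms with the same nodes \cite{KKKNS}. The third is the error bound of Cools, Kuo, Nuyens and Sloan \cite{CKNS} for a truncated Fourier algorithm on a lattice constructed component by component (CBC). These last two are combined to bound the projection error, as they are also in \cite{BGKS}. The fourth is the tail estimate \cite[Proposition 8]{NS}.

In this paper we prove the theorem without appealing to any of these results. Three observations shorten the argument.
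\begin{enumerate}
\item The projection error vanishes on the lattice, so the lattice rule applied to its square gives zero. In Fourier terms, the diagonal part of this identity is the squared $L^2$-error. By the Cauchy--Schwarz inequality, the off-diagonal part is controlled by exactly the quantity that the CBC construction minimizes. No second algorithm or frequency index set has to be introduced.
\item Testing the equation of the estimator with a single function and completing a square bounds the error for every sample. The only probabilistic input is then the variance of a scalar sample mean.
\item A density is nonnegative, so the error of truncating it to a box is at most the error of wrapping it into that box. No tail integral has to be estimated.
\end{enumerate}
The size of the box turns out to enter only through terms that have a power of $M$ to spare. We therefore need not track its powers, and the logarithm in \eqref{eq:old} disappears.

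These devices have precedents. Temlyakov \cite[Section 3]{Tem} bounds the discretization error of the $L^2$-norm by applying a cubature rule to $|f|^2$, and Lemma~\ref{lem:proj} adapts this idea to the CBC criterion. Lemma~\ref{lem:cbc} is a result of Dick, Kritzer, Kuo and Sloan \cite{DKKS}, extended to general weights in \cite{CKNS}. We prove it by the usual averaging argument \cite{Kuo}, which is brief when constants may depend on $d$. The second observation is a form of the basic inequality of penalized least squares \cite{vdG}, with the negative quadratic term retained as in \cite{LRS}. Our test function is the random counterpart of the one used for the bias in \cite{KN}, and the sum that results is the effective dimension of \cite{Zhang}. The estimator, its parameters and the termwise estimate of the wrapped density come from \cite{YTWH}.

Section~\ref{sec2} defines the space, the lattice and the estimator on a box. Section~\ref{sec3} bounds the MISE on a box, and Section~\ref{sec4} proves the main result on $\R^d$, Theorem~\ref{thm:main}. Section~\ref{sec5} concludes.

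\section{Notation and background}\label{sec2}

Fix positive integers $d$ and $\alpha$. Throughout, $a\ge1/2$ and $Q=[-a,a]^d$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without a subscript refer to $L^2(Q)$. We write $\bm 1=(1,\ldots,1)$ and $\{k{:}s\}=\{k,\ldots,s\}$. The mixed derivative of $v$ of order $\bm\nu$ is $v^{(\bm\nu)}$, and $\partial_u^\alpha$ differentiates $\alpha$ times in each variable $x_j$ with $j\in u$.

\subsection{The scaled Korobov space}

The functions
\[
\varphi_{\bh}(\bx)=(2a)^{-d/2}\exp\bigl(\pi i\,\bh\cdot(\bx+a\bm 1)/a\bigr),\qquad \bh\in\Z^d,
\]
form an orthonormal basis of $L^2(Q)$. Put $\widehat v(\bh)=\int_Q v\,\overline{\varphi_{\bh}}$. We use the weights
\[
w(0)=\frac1{2a},\quad w(h)=\Bigl|\frac{a}{\pi h}\Bigr|^{2\alpha},
\qquad\quad
\rho(0)=1,\quad \rho(h)=|2\pi h|^{-2\alpha}
\qquad(h\in\Z\setminus\{0\}),
\]
extended to integer vectors by taking the product over the coordinates. Since $2a\ge1$,
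\begin{equation}\label{eq:weights}
w(\bh)\le(2a)^{2\alpha d}\rho(\bh),\qquad \bh\in\Z^d.
\end{equation}

\begin{definition}[\cite{NS,YTWH}]
The scaled Korobov space $\cH$ consists of the continuous periodic real functions on $Q$ with
\[
\|v\|_K^2:=\sum_{\bh\in\Z^d}\frac{|\widehat v(\bh)|^2}{w(\bh)}<\infty .
\]
Its inner product is written $\langle\cdot,\cdot\rangle_K$, and its reproducing kernel is $K(\bx,\by)=\sum_{\bh}w(\bh)\varphi_{\bh}(\bx)\overline{\varphi_{\bh}(\by)}$.
\end{definition}

As $w$ is summable, the Fourier series of every $v\in\cH$ converges absolutely and uniformly. If $v$ is $2a$-periodic in each variable and $v^{(\bm\nu)}$ is continuous for all $\bm\nu\in\{0{:}\alpha\}^d$, then
\begin{equation}\label{eq:norm}
\|v\|_K^2=\sum_{u\subset\{1{:}d\}}\int_{[-a,a]^{|u|}}\left(\int_{[-a,a]^{d-|u|}}\partial_u^\alpha v(\bx)\,d\bx_{-u}\right)^2d\bx_u ,
\end{equation}
where $-u$ is the complement of $u$. Indeed, by integration by parts and Parseval's identity, the term indexed by $u$ is the sum of $|\widehat v(\bh)|^2/w(\bh)$ over the $\bh$ with $\{j:h_j\ne0\}=u$.

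\subsection{The CBC lattice}

Let $N$ be prime. For $\bz\in\{1{:}N-1\}^s$ define
\[
D_s(\bz)=\bigl\{(\bh,\bk)\in\Z^s\times\Z^s:\ \bh\ne\bk,\ (\bh-\bk)\cdot\bz\equiv0\ (\mathrm{mod}\ N)\bigr\},
\qquad
S_s(\bz)=\sum_{D_s(\bz)}\rho(\bh)\rho(\bk).
\]

\begin{definition}\label{def:cbc}
A vector $\bz\in\{1{:}N-1\}^d$ is a \emph{CBC vector} if, for each $s=1,\ldots,d$, the component $z_s$ minimizes $S_s(z_1,\ldots,z_{s-1},\cdot)$. Ties may be broken in any way.
\end{definition}

\begin{remark}
This is the construction of \cite{CKNS} with smoothness parameter $2\alpha$ and weights $\gamma_u=(2\pi)^{-2\alpha|u|}$, which is the one used in \cite{YTWH}. For these product weights, the criterion $T_{d,s}$ of \cite[Section 3.2]{CKNS} is a positive constant times the part of $S_s$ with $h_s\ne k_s$. The rest of $S_s$ does not depend on $z_s$, so the minimizers agree.
\end{remark}

The scaled lattice points and the trial space are
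\[
\bx_n=2a\{n\bz/N\}-a\bm1\quad(1\le n\le N),\qquad
V_N=\operatorname{span}\{K(\bx_n,\cdot):1\le n\le N\},
\]
where the first pair of braces denotes componentwise fractional parts. Let $P_N$ be the orthogonal projection of $\cH$ onto $V_N$.

\subsection{The estimator on a box}

Let $Z_1,\ldots,Z_M$ be independent with density $g$ on $Q$, and let $\lambda>0$. The estimator of \cite{KN} is the function $g^\lambda\in V_N$ with
\begin{equation}\label{eq:est}
\langle g^\lambda,v\rangle+\lambda\langle g^\lambda,v\rangle_K=\frac1M\sum_{m=1}^Mv(Z_m)\qquad\text{for all }v\in V_N .
\end{equation}
It exists and is unique because the left-hand side is an inner product on $V_N$.

\section{Density estimation on a box}\label{sec3}

In this section we fix $\theta\in(1/(2\alpha),1]$ and put
\[
\sigma=\sum_{h\in\Z}\rho(h)^\theta<\infty .
\]
Since $\rho\le1$, the sums of $\rho$ and of $\rho^2$ over $\Z$ are at most $\sigma$. The letter $C$ denotes constants that depend only on $\alpha$, $d$ and $\theta$.

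\subsection{The projection error}

\begin{lemma}\label{lem:proj}
For every generating vector $\bz$ and every $g\in\cH$,
\[
\|g-P_Ng\|^2\le(2a)^{2\alpha d}\,S_d(\bz)^{1/2}\,\|g\|_K^2 .
\]
\end{lemma}

\begin{proof}
Let $r=g-P_Ng$. By orthogonality, $\|r\|_K\le\|g\|_K$ and $r(\bx_n)=\langle r,K(\bx_n,\cdot)\rangle_K=0$ for all $n$. The average of $e^{2\pi in\ell/N}$ over $1\le n\le N$ is $1$ if $N$ divides the integer $\ell$, and $0$ otherwise. Hence
\[
0=\frac{(2a)^d}{N}\sum_{n=1}^N r(\bx_n)^2
=\frac1N\sum_{n=1}^N\Bigl|\sum_{\bh}\widehat r(\bh)e^{2\pi in\bh\cdot\bz/N}\Bigr|^2
=\|r\|^2+\sum_{D_d(\bz)}\widehat r(\bh)\overline{\widehat r(\bk)} .
\]
The Cauchy--Schwarz inequality and \eqref{eq:weights} now give
\[
\|r\|^2\le\Bigl(\sum_{D_d(\bz)}w(\bh)w(\bk)\Bigr)^{1/2}
\Bigl(\sum_{\bh,\bk}\frac{|\widehat r(\bh)|^2}{w(\bh)}\frac{|\widehat r(\bk)|^2}{w(\bk)}\Bigr)^{1/2}
\le(2a)^{2\alpha d}S_d(\bz)^{1/2}\|r\|_K^2 .\qedhere
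\]
\end{proof}

\begin{lemma}[\cite{DKKS}]\label{lem:cbc}
Every CBC vector satisfies $S_d(\bz)\le CN^{-1/\theta}$.
\end{lemma}

\begin{proof}
Put $S_0=0$. Fix $z_1,\ldots,z_{s-1}$ and split the sum $S_s$ according to $\ell=h_s-k_s$.

The pairs with $\ell=0$ contribute $S_{s-1}\sum_h\rho(h)^2\le\sigma S_{s-1}$.

If $\ell\ne0$, one of $|h_s|,|k_s|$ is at least $|\ell|/2$, so $\rho(h_s)\rho(k_s)\le|\ell|^{-2\alpha}(\rho(h_s)+\rho(k_s))$. For every $z_s$, the pairs with $\ell\in N\Z\setminus\{0\}$ therefore contribute at most $2\sigma^{2s-1}\sum_{m\ne0}|mN|^{-2\alpha}\le CN^{-1/\theta}$.

Let $R(z_s)$ be the contribution of the pairs with $N\nmid\ell$. Since $N$ is prime, each such pair satisfies the congruence for at most one value of $z_s$. As $t\mapsto t^\theta$ is subadditive,
\[
\sum_{z_s=1}^{N-1}R(z_s)^\theta\le\sum_{\bh,\bk\in\Z^s}\rho(\bh)^\theta\rho(\bk)^\theta=\sigma^{2s}.
\]
Thus $R(z_s)\le CN^{-1/\theta}$ for some $z_s$.

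The minimizer of $S_s$ therefore satisfies $S_s\le\sigma S_{s-1}+CN^{-1/\theta}$, and the lemma follows by induction on $s$.
\end{proof}

\subsection{The MISE bound}

\begin{theorem}\label{thm:box}
Let $\bz$ be a CBC vector and let $g\in\cH$ be a density on $Q$. For every $\lambda>0$, the solution of \eqref{eq:est} satisfies
\[
\E\|g^\lambda-g\|^2\le\lambda\|g\|_K^2+C(2a)^{2\alpha d}\left(\frac{\|g\|_K^2}{N^{1/(2\theta)}}+\frac1{M\lambda^\theta}\right).
\]
\end{theorem}

\begin{proof}
Write $\xi(\phi)=\frac1M\sum_m\phi(Z_m)-\int_Q\phi g$ for the sampling error. Taking $v=g^\lambda-P_Ng$ in \eqref{eq:est} gives
\[
\langle g^\lambda-g,v\rangle+\lambda\langle g^\lambda,v\rangle_K=\xi(v).
\]
Apply $2\langle x,y\rangle=\|x\|^2+\|y\|^2-\|x-y\|^2$ to both inner products. This yields
\begin{equation}\label{eq:basic}
\|g^\lambda-g\|^2+\lambda\|g^\lambda\|_K^2
=\|g-P_Ng\|^2+\lambda\|P_Ng\|_K^2+\bigl[\,2\xi(v)-\|v\|^2-\lambda\|v\|_K^2\,\bigr].
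\end{equation}
Lemmas~\ref{lem:proj} and~\ref{lem:cbc} bound the first term on the right by $C(2a)^{2\alpha d}N^{-1/(2\theta)}\|g\|_K^2$. The second is at most $\lambda\|g\|_K^2$. Expanding $v$ in its Fourier series and completing the square, we see that the bracket is at most
\[
\sum_{\bh}\left(2|\widehat v(\bh)|\,|\xi(\varphi_{\bh})|-\Bigl(1+\frac\lambda{w(\bh)}\Bigr)|\widehat v(\bh)|^2\right)
\le\sum_{\bh}\frac{w(\bh)}{w(\bh)+\lambda}\,|\xi(\varphi_{\bh})|^2 .
\]
The last sum no longer involves $v$. Since $|\varphi_{\bh}|\le1$, independence gives $\E|\xi(\varphi_{\bh})|^2\le1/M$. Moreover, $w/(w+\lambda)\le\min\{1,w/\lambda\}\le(w/\lambda)^\theta$. By \eqref{eq:weights}, the expectation of the sum is at most $(2a)^{2\alpha d}\sigma^d/(M\lambda^\theta)$. Taking expectations in \eqref{eq:basic} completes the proof.
\end{proof}

\section{Density estimation on \texorpdfstring{$\R^d$}{Rd}}\label{sec4}

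\begin{definition}[\cite{NS,YTWH}]\label{def:decay}
Let $\beta>0$, $1\le p\le\infty$ and $1\le q<\infty$. A function $f$ on $\R^d$ satisfies the \emph{exponential decay condition up to order $\alpha$} if $f^{(\bm\nu)}$ is continuous for all $\bm\nu\in\{0{:}\alpha\}^d$ and
\[
\|f\|_{\alpha,\beta,p,q}:=\sup_{\bx\in\R^d,\ \bm\nu\in\{0{:}\alpha\}^d}e^{\beta\|\bx\|_p^q}\,|f^{(\bm\nu)}(\bx)|<\infty .
\]
\end{definition}

Let $Y_1,\ldots,Y_M$ be independent with such a density $f$, and abbreviate $A=\|f\|_{\alpha,\beta,p,q}$. Let $\widetilde Y_m$ be the point of $[-a,a)^d$ congruent to $Y_m$ modulo $2a\Z^d$. The translates of $[-a,a)^d$ by $2a\Z^d$ partition $\R^d$, so $\widetilde Y_m$ has the density
\[
\widetilde f(\bx)=\sum_{\bk\in\Z^d}f(\bx+2a\bk)
\]
on $Q$. Let $\widetilde f^\lambda$ solve \eqref{eq:est} with $Z_m=\widetilde Y_m$. The PSKK estimator is
\begin{equation}\label{eq:pskk}
\bar f(\bx)=\begin{cases}\max\{\widetilde f^\lambda(\bx),0\},&\bx\in Q,\\ 0,&\bx\notin Q.\end{cases}
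\end{equation}

\begin{lemma}\label{lem:wrap}
If $\beta a^q\ge1$, then $\widetilde f\in\cH$ and, with $C$ depending only on $\beta$, $d$ and $q$,
\[
\|\widetilde f\|_K\le CA,\qquad
\int_{\R^d\setminus Q}f^2\le\|\widetilde f-f\|^2\le CA^2(2a)^de^{-2\beta a^q}.
\]
\end{lemma}

\begin{proof}
Let $\psi(\bx)=\exp(-\beta\|\bx\|_\infty^q)$, so that $|f^{(\bm\nu)}|\le A\psi$ for $\bm\nu\in\{0{:}\alpha\}^d$. For $\bx\in Q$ and $\bk\ne\bm0$ we have $\|\bx+2a\bk\|_\infty\ge a\|\bk\|_\infty$, and hence
\[
\beta\|\bx+2a\bk\|_\infty^q\ge\beta a^q\|\bk\|_\infty\ge\beta a^q+\|\bk\|_\infty-1 .
\]
Summing over $\bk$ gives
\begin{equation}\label{eq:tail}
\sum_{\bk\ne\bm0}\psi(\bx+2a\bk)\le Ce^{-\beta a^q}\le C\psi(\bx),\qquad\bx\in Q .
\end{equation}
By the Weierstrass test, the series for $\widetilde f$ and its termwise derivatives converge uniformly on $Q$ and on each of its translates by $2a\Z^d$. So $\widetilde f$ is periodic, and its derivatives $\widetilde f^{(\bm\nu)}$ are continuous and bounded by $CA\psi$ on $Q$. Since $\psi(\bx)\le\prod_j\exp(-\beta|x_j|^q/d)$, formula \eqref{eq:norm} gives $\|\widetilde f\|_K\le CA$. Finally, $f\ge0$ implies
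\[
\int_{\R^d\setminus Q}f^2=\int_Q\sum_{\bk\ne\bm0}f(\bx+2a\bk)^2\,d\bx
\le\int_Q\Bigl(\sum_{\bk\ne\bm0}f(\bx+2a\bk)\Bigr)^2d\bx=\|\widetilde f-f\|^2,
\]
and the last integrand is at most $CA^2e^{-2\beta a^q}$ by \eqref{eq:tail}.
\end{proof}

Theorem~\ref{thm:box} and Lemma~\ref{lem:wrap} together give the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a density that satisfies Definition~\ref{def:decay}. Fix $\epsilon\in(0,2-1/\alpha)$, $\eta>0$ and $c\ge1$, and put $\tau=1/(2\alpha)+\epsilon/2$. For $M\ge\max\{e^2,e^{2^{1-q}\beta}\}/\eta$, choose $a$, $\lambda$ and a prime $N$ with
\[
a=\left(\frac{\log(\eta M)}{2\beta}\right)^{1/q},\qquad
c^{-1}\le\lambda M^{1/(1+\tau)}\le c,\qquad
N\ge c^{-1}M^{1/(\alpha-\epsilon)} .
\]
Then, for every CBC vector, the PSKK estimator \eqref{eq:pskk} satisfies
\begin{equation}\label{eq:main}
\E\left[\int_{\R^d}|\bar f(\bx)-f(\bx)|^2\,d\bx\right]\le C\,\|f\|_{\alpha,\beta,p,q}^2\;M^{-\frac1{1+1/(2\alpha)+\epsilon/2}},
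\end{equation}
where $C$ depends only on $\alpha,\beta,\eta,d,q,\epsilon$ and $c$.
\end{theorem}

\begin{proof}
The condition on $M$ says that $\beta a^q\ge1$ and $a\ge1/2$. Since $\epsilon<2-1/\alpha\le\alpha$, we have $\tau<1$ and can fix $\theta$, depending only on $\alpha$ and $\epsilon$, with
\[
\frac1{2\alpha}<\theta<\min\left\{\tau,\frac1{2(\alpha-\epsilon)}\right\}.
\]
As $f\ge0$, we have $|\bar f-f|\le|\widetilde f^\lambda-f|$ on $Q$. Also $1=\int f\le A\int\psi\le CA$. Theorem~\ref{thm:box} with $g=\widetilde f$ and Lemma~\ref{lem:wrap} therefore give
\begin{align*}
\E\int_{\R^d}|\bar f-f|^2
&\le2\,\E\|\widetilde f^\lambda-\widetilde f\|^2+2\|\widetilde f-f\|^2+\int_{\R^d\setminus Q}f^2\\
&\le CA^2\left[\lambda+(2a)^{2\alpha d}\left(N^{-1/(2\theta)}+e^{-2\beta a^q}+\frac1{M\lambda^\theta}\right)\right].
\end{align*}
Here $N^{-1/(2\theta)}\le N^{-(\alpha-\epsilon)}\le C/M$ and $e^{-2\beta a^q}=1/(\eta M)$. Since $1/M\le C\lambda^{1+\tau}$ and $\lambda\le c$, the MISE is at most
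\[
CA^2\lambda\,\bigl[1+(2a)^{2\alpha d}\lambda^{\tau-\theta}\bigr].
\]
The bracket is bounded, because $a$ grows like a power of $\log M$ while $\lambda^{\tau-\theta}$ decays like a power of $M$. As $\lambda\le cM^{-1/(1+\tau)}$, this proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite[Section 4]{YTWH}. That theorem concerns densities that satisfy Definition~\ref{def:decay} and have a further finite norm $\|f\|_\alpha$. Its bound is \eqref{eq:old} times $C\max\{\|f\|_{\alpha,\beta,p,q},\|f\|_\alpha\}^2$, which follows from \eqref{eq:main} for every $M\ge2$. (The case $M=1$, where \eqref{eq:old} vanishes, must be excluded there.) It is noted in \cite{YTWH} that the logarithm can be absorbed by weakening the exponent. By \eqref{eq:main}, the exponent can be kept.
\end{remark}

\begin{remark}
We have made two conventions of \cite{YTWH} explicit, each in the form that the proofs there use. First, $\lambda$ and $N$ are prescribed there with the symbol $\mathcal O$, meaning exact order. Our $c$ is the implied constant, and no upper bound on $N$ is needed. Second, the wrapped sample is written there as $(Y_{m,j}\bmod 2a)-a$. For its density to be $\widetilde f$, this must be read as $((Y_{m,j}+a)\bmod 2a)-a$, which is our $\widetilde Y_{m,j}$.
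\end{remark}

\section{Conclusion}\label{sec5}

The MISE bound for the PSKK method follows from Parseval's identity, the Cauchy--Schwarz inequality, an average over one component of the generating vector, and the variance of a sample mean. The estimator is unchanged, so the implementation and the experiments in \cite{YTWH} apply as they stand. Although \eqref{eq:main} has no logarithmic factor, the constant that we obtain grows with $d$ and as $\epsilon\to0$. We make no claim about bounds that are uniform in the dimension.

\end{document}
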